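# Off-diagonal contributions to the spectral form factor of chaotic systems with arbitrary damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate, with proofs, the sum over correlated periodic orbit pairs for waves on a closed surface of variable negative curvature with arbitrary smooth damping. For uniform damping the leading off-diagonal contribution contains the random matrix term $-2\tau^2$. For every other damping it is positive, and it rivals the diagonal term at a time of order $\hbar^{-D/2}$, where $D<1$ is a classical correlation dimension. On this scale we sum the partner orbits to all orders. The result is the form factor of complex symmetric Gaussian matrices whose size grows as $\hbar^{-D}$.

---

Semiclassical theory expresses the spectral correlations of a chaotic system as double sums over periodic orbits [1]. To explain their conjectured universality [2], one must find the orbit pairs that interfere constructively and count them accurately. Pairs of equal or time-reversed orbits give the term $2\tau$ of the form factor $K(\tau)$ [3]. Sieber and Richter found the pairs responsible for the next term, $-2\tau^2$ [4]. Turek and Richter [5], and independently Spehner [6], extended this to systems whose orbits have different Lyapunov exponents. They counted 'crossing regions' in phase space, now called encounters. The method has since been carried to higher dimensions [7], to all orders in $\tau$ [8] and beyond the Heisenberg time [9]; see [10] for a review.

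These derivations have two limitations. First, they assume that the loops between encounters equidistribute, however short they are, although $-2\tau^2$ comes from a small correction to the leading count. The published mathematical results known to us concern partners and their action differences in constant curvature [11], and the leading count of self-crossings [12]. Second, they rely on the Liouville measure, so losses must be weak enough to be described by one escape rate [13]. A finite, non-uniform absorption weights the orbits with a singular measure instead. Form factors of non-unitary evolution have been computed in random matrix models [14, 15]. For an open chaotic map, Novaes [16] found numerically a random matrix spectral edge with an anomalous power of $\hbar$, and asked how such exponents relate to the ray dynamics.

Here we remove both limitations for surfaces of negative curvature. We count the partners for arbitrary damping, short loops included, with no equidistribution hypothesis. The result of [5] turns out to be the exceptional case in which a larger term cancels. In all other cases we find a different time scale and a different universal function.

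Let $M$ be a closed oriented smooth surface of negative curvature and area $|M|$, and let $a$ be a smooth real function on it. We consider the wave operator $\partial_t^2-\nabla^2+2a\partial_t$ at wave number $k=1/\hbar$. The periodic orbits $\gamma$ are the closed geodesics, with period $T_\gamma$ and phase $kT_\gamma$. The Heisenberg time is $T_H=k|M|$, and $\tau=t/T_H$.

For a function $f$ on the unit tangent bundle $SM$, let $f[\gamma]$ be its integral along $\gamma$ and $\Pr(f)$ its topological pressure. Let $\lambda>0$ be the local expansion rate, that is, the curvature of the unstable horocycle symmetrized under time reversal. It is Hölder continuous, and $\Pr(-\lambda)=0$. Define $P$, $F$ and $D$ by

$$P=\Pr(-\lambda-2a),\qquad F=-\lambda-2a-P,\qquad \Pr(2F+D\lambda)=0. \tag{1}$$

The last equation is the pressure formula for a correlation dimension [17]. Such dimensions also govern close approaches of typical orbits [18].

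Damping multiplies Gutzwiller's amplitude by $e^{-a[\gamma]}$. We divide the form factor by its mean decay $e^{Pt}$, and omit as usual the exponentially small corrections from repetitions and from the stability determinant. The amplitude is then $A_\gamma=T_\gamma e^{F[\gamma]/2}$. With a time window $W\in C_c^\infty(0,\infty)$, we study

$$\mathcal K=\frac1{T^2}\sum_{\gamma,\gamma'}A_\gamma A_{\gamma'}\,e^{ik(T_{\gamma'}-T_\gamma)}\,W\!\Big(\frac{T_\gamma+T_{\gamma'}}{2T}\Big). \tag{2}$$

This is $(T_H/T)K$, integrated against $W(v)\,dv$ at times $t=vT$. As in [5, 8], $\gamma'$ runs over the partners of $\gamma$ and their time reverses, each counted once for each reconnection producing it. Our theorems concern this sum. We do not prove that unrelated pairs cancel, or that the trace formula is accurate at these times.

The diagonal part of (2) tends to $\int2vW\,dv$. Let $\mathcal K^{(2)}$ be the real part of the contribution from single encounters, averaged over wave numbers $zk$ with a normalized weight $\rho\in C_c^\infty(0,\infty)$, $\rho\ge0$. We denote this average by $\langle\cdot\rangle$. It replaces $e^{iy}$ by $h(y)=\int\rho(z)\cos(zy)\,dz$, which decays rapidly and satisfies $\int h=0$. Below, $\theta$ and $C$ are positive constants that may change from line to line.

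**Theorem 1.** *Fix $N$. There are $c_2(k)$ and $c_3(k)$ such that, uniformly for $\ln^3k\le T\le k^N$,*

$$\mathcal K^{(2)}=\int2v\,\big[c_2\,vT+c_3\,(vT)^2\big]W(v)\,dv+O(Tk^{-D-\theta}). \tag{3}$$

*(i) If $a$ is constant, then $D=1$, $c_2=-\langle1/T_H\rangle+O(k^{-1-\theta})$ and $c_3=O(k^{-1-\theta})$.*

*(ii) Otherwise $0<D<1$, $c_2=O(k^{-D}\ln^2k)$ and $c_3\sim\frac12\langle T_*^{-2}\rangle$, where*

$$T_*^{-2}=2C_*\,\Gamma(D)\cos(\pi D/2)\,k^{-D} \tag{4}$$

*and $C_*>0$ is the classical constant (16).*

In case (i) the coefficient of $\tau^2$ therefore tends to $-2$ throughout the range. Our bound on $c_3$ makes this term dominant only for $T\ll k^\theta$. In case (ii) the ratio of the off-diagonal to the diagonal term is asymptotically $+\frac12t^2\langle T_*^{-2}\rangle$ throughout the range, so higher orders matter once $t\sim T_*\ll\sqrt{T_H}$.

To include them, we allow reconnections in any number of encounters with disjoint stretches. An encounter of two stretches with action difference $\Delta$ receives the cutoff $\vartheta(k\Delta/\Lambda)$, where $\vartheta\in C_c^\infty(-1,1)$ equals one near zero. Encounters of three or more stretches are admitted, with any weights of modulus at most one, if the integral of $\lambda$ along each stretch exceeds $\ln(k/\Lambda)$.

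**Theorem 2.** *Let $a$ be non-constant and $T=T_*$. The sum (2) over all these partners, including the diagonal, satisfies*

$$\lim_{\Lambda\to\infty}\lim_{k\to\infty}\mathcal K=\int2v\,\Phi(v^2)\,W(v)\,dv,\qquad
\Phi(x)=\lim_{\substack{n,\mathcal N\to\infty\\ n^2/\mathcal N\to x}}\frac{\mathbb E\,|\mathrm{Tr}\,Z^n|^2}{2n}. \tag{5}$$

*Here $Z$ is a symmetric $\mathcal N\times\mathcal N$ matrix of circular complex Gaussians with $\mathbb E\,Z_{ij}\bar Z_{pq}=(\delta_{ip}\delta_{jq}+\delta_{iq}\delta_{jp})/\mathcal N$.*

We first collect the classical input and determine the partners and their actions. Then we derive sum rules, count the encounters and evaluate (2).

*Classical input.* We use the following facts about Hölder functions on $SM$ [19]. Each has a unique equilibrium state, of positive entropy. The pressure is strictly convex except along functions cohomologous to constants. In particular, if $\Pr(f)=0$, all invariant averages of $f$ are at most $-\theta$.

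It follows that $\Pr(2F)<0$, so $D>0$. Since $F$ is the mean of $-\lambda$ and $2F+\lambda$, convexity gives $\Pr(2F+\lambda)\ge0$, so $D\le1$. Equality holds exactly when $a$ has the same mean on all closed geodesics. By the theorem of Guillemin and Kazhdan [20], this forces $a$ to be constant.

Write $M=X/\Gamma$, with $X$ the universal cover, and fix $o\in X$. An oriented geodesic is a pair $(\xi,\eta)$ of points on the circle at infinity. Let $\hat p$ be the endpoint of the ray from $o$ through $p$, and $f[p,q]$ the integral of $f$ along the segment from $p$ to $q$. For $g\in\Gamma$ put

$$|g|=d(o,go),\qquad f[g]=f[o,go],\qquad g^\pm=\widehat{g^{\pm1}o}.$$

Fix a smooth compactly supported $\chi\ge0$ on $X$ whose $\Gamma$-translates sum to one. Boundary points are called *apart* if their angle at $o$ is bounded below.

Let $f$ be Hölder and even under time reversal. The following facts are standard consequences of the exponential convergence of geodesics [21]. For $\hat p,\hat q$ apart,

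$$f[p,q]=f[p,o]+f[o,q]+\ln\kappa_f(\hat p,\hat q)+O\big(e^{-\theta\min(d(o,p),d(o,q))}\big). \tag{6}$$

The kernel $\kappa_f$ is positive, symmetric and locally Hölder off the diagonal. If $\Pr(f)=0$, the equilibrium probability $\mu_f$ lifts to $\mathcal M_f(d\xi,d\eta)\,dt$, where

$$\mathcal M_f=\kappa_f(\xi,\eta)\,m_f(d\xi)\,m_f(d\eta).$$

The Patterson measure $m_f$ has full support and no atoms, and the diameter of an arc is bounded by a power of its measure. It transforms by $m_f(g\,d\zeta)/m_f(d\zeta)=\lim_{q\to\zeta}e^{f[o,gq]-f[o,q]}$. By (6), for $\xi$ apart from $g^+$ and $\zeta$ apart from $g^-$,

$$\mathcal M_f(d\xi,g\,d\zeta)=e^{f[g]}\kappa_f(\xi,g^+)\kappa_f(\zeta,g^-)\big(1+O(e^{-\theta|g|})\big)\,m_f(d\xi)m_f(d\zeta). \tag{7}$$

The logarithm of this density is Hölder, uniformly in $g$. We omit the index when $f=F$. For $f=-\lambda$ the equilibrium state is the Liouville measure. The symplectic area is $\mathcal L=2\pi|M|\mathcal M_{-\lambda}=\kappa_{-\lambda}\,\sigma\otimes\sigma$, with $\sigma$ a multiple of $m_{-\lambda}$.

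Finally, consider a cyclic sequence $g_1,\dots,g_m$ with all $|g_i|\ge\ell$ large and $g_{i-1}^-$ apart from $g_i^+$. The axis of $g_i\cdots g_mg_1\cdots g_{i-1}$ has endpoints within $O(e^{-\theta\ell})$ of $(g_{i-1}^-,g_i^+)$. Applying (6) at each corner shows that the corresponding closed geodesic satisfies

$$f[\gamma]=\sum_i\big(f[g_i]+\ln\kappa_f(g_{i-1}^-,g_i^+)\big)+O(me^{-\theta\ell}). \tag{8}$$

*Partner geometry.* Take geodesics $(\xi,\eta)$ and $(\xi',\eta')$ with four distinct endpoints, for which there are disjoint arcs $[\xi,\xi']$ and $[\eta,\eta']$. Put

$$\Delta_f=\ln\frac{\kappa_f(\xi,\eta')\kappa_f(\xi',\eta)}{\kappa_f(\xi,\eta)\kappa_f(\xi',\eta')},\qquad\Delta=\Delta_1.$$

These quantities do not depend on $o$. The cross ratio $\Delta$ is a signed symplectic area, with $|\Delta|=\mathcal L([\xi,\xi']\times[\eta,\eta'])$ [22].

Fix a distance $\delta$ much smaller than the injectivity radius, and then a sufficiently small $\Delta_0$. An *encounter* is such a pair, modulo $\Gamma$, with $|\Delta|<\Delta_0$. The points of either geodesic within distance $\delta$ of the other form its *stretch*. By convexity the stretches are intervals. We call their lengths $t_1,t_2$ and their ends entries and exits.

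The encounter is *seen from the exit* if its lift is chosen with the exits near $o$. Then $\xi,\eta,\eta'$ are apart, and $\xi'$ is close to $\xi$. The distance between the geodesics crosses the value $\delta$ with slope bounded below. Hence the exits depend Hölder continuously on the four endpoints, also across $\xi'=\xi$. The same holds for the entries.

An encounter of $\gamma$ is formed by two of its lifts. It is antiparallel if one lift has to be reversed, and parallel otherwise. Antiparallel stretches cannot overlap on $\gamma$. If they did, moving forward along one and backward along the other would lead to a point of $\gamma$ with two distinct lifts at distance $O(\delta)$. For an encounter of $l\ge3$ lifts, a stretch consists of the points within $\delta$ of all the other lifts.

A reconnection permutes the outgoing ends of an encounter. For two stretches it replaces $(\xi,\eta),(\xi',\eta')$ by $(\xi,\eta'),(\xi',\eta)$. If a set of reconnections leaves one closed curve, the geodesic homotopic to it is a *partner* $\gamma'$. A single encounter of two stretches gives a partner exactly when it is antiparallel. The parts of $\gamma$ between stretches are its *loops*.

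*Action difference.* Place the entry near $o$ and the exit near $go$, and write $\eta=g\zeta$, $\eta'=g\zeta'$. The area formula and (7) give

$$|\Delta|=e^{-\lambda[g]}\,b(\xi,\xi';g^+)\,b(\zeta,\zeta';g^-)\big(1+O(e^{-\theta|g|})\big), \tag{9}$$

where $b(\xi,\xi';\alpha)=\int_{[\xi,\xi']}\kappa_{-\lambda}(\cdot,\alpha)\,d\sigma$ and the arc avoids $\alpha$. Both factors $b$ are bounded above and below. Thus $\lambda$ integrates to $\ln(1/|\Delta|)+O(1)$ along a stretch. Placing $o$ at its midpoint and using Hölder continuity gives $\Delta_f=O(|\Delta|^\theta)$.

Now mark the midpoints of $m$ disjoint stretches of $\gamma$, and lift the marks of each encounter together to the vicinity of $o$. This represents $\gamma$ as in (8). A partner is a product of the same $g_i$, reordered and partly inverted. Since $f[g^{-1}]=f[g]$, only the corner terms change. For encounters $e$ of two stretches we obtain

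$$f[\gamma']-f[\gamma]=\sum_e\Delta_f(e)+O(me^{-\theta\ell}), \tag{10}$$

where $\ell$ is the least time between marks. For all the partners in Theorem 2, the same argument gives $f[\gamma']-f[\gamma]=O(mk^{-\theta})$.

For one antiparallel encounter we need an estimate that allows a short loop. If the other loop has length of order $T$, then

$$T_{\gamma'}-T_\gamma=\Delta+O(\Delta^2+e^{-\theta T}). \tag{11}$$

To see this, view the encounter from the exit that leads into the shorter loop. Let $g$ map the second stretch onto the stretch that follows this loop on the first geodesic. Then $\eta=g\xi'$ and $\eta'=g^{-1}\xi$.

Let $p$ be the middle of the preceding long loop, and $gq$ the point one period later. Then $T_\gamma=d(p,gq)$. The reconnected curve runs from $p$ to $g^{-1}q$, and $\gamma'$ shadows it exponentially well at $p$. So $T_{\gamma'}=d(p,g^{-1}q)+O(e^{-\theta T})$. Since $g$ is an isometry,

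$$\begin{aligned}d(p,g^{-1}q)-d(p,gq)={}&\big[d(p,g^{-1}p)+d(q,gq)-d(p,gq)-d(q,g^{-1}p)\big]\\&-\big[d(p,gp)+d(q,gq)-d(p,gq)-d(q,gp)\big].\end{aligned}$$

Up to $O(e^{-\theta T})$, the first bracket is $\Delta$ and the second is the signed area of $[\xi,\xi']\times g[\xi,\xi']$. For large $|g|$, the points $g^+,g^-$ are close to $\eta,\eta'$, so (7) bounds this area by $C\sigma([\xi,\xi'])^2=O(\Delta^2)$. For the finitely many other $g$ the density is bounded by continuity. This proves (11).

*Sum rules.* Let $\Pr(f)=0$, and let $\varphi$ be either $1$ or $\lambda$. We claim that for continuous, compactly supported $Q$,

$$\sum_ge^{f[g]}Q(g^+,g^-,\varphi[g]-R)\;\longrightarrow\;\frac1{\mu_f(\varphi)}\int Q\,dm_f\,dm_f\,dr\qquad(R\to\infty). \tag{12}$$

If $\varphi=1$ and $Q$ is Hölder with support in $|r|\le1$, the error is $O(\|Q\|e^{-\theta R})$, where $\|\cdot\|$ is the Hölder norm.

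We use the method of Margulis and Roblin [23], applied to the flow that measures time by the integral of $\varphi$. Its invariant measure $\mathcal M_f\,dr$ has mass $\mu_f(\varphi)$. For $\varphi=1$, Dolgopyat's theorem gives exponential mixing of Hölder observables, for every Hölder equilibrium state on a negatively curved surface [24].

For $\varphi=\lambda$, the flow is mixing unless all periods $\lambda[\gamma]$ lie in a lattice [19, 25]. In the lattice case, Livšic's theorem would give a continuous map from $SM$ to a circle that winds positively along every periodic orbit. This is impossible, because an orbit and its time reverse are opposite in $H_1(SM;\mathbb R)=H_1(M;\mathbb R)$.

For a phase space point $x$ on $(\xi,\eta)$, put

$$r_+=\lim_{q\to\eta}(\varphi[o,q]-\varphi[x,q]),\qquad r_-=\lim_{q\to\xi}(\varphi[x,q]-\varphi[o,q]).$$

If $x$ flows to $gx'$ in time $R$, with $x,x'$ near $o$, then $R=\varphi[g]-r_+(x)+r_-(x')+O(e^{-\theta|g|})$. Choose a Hölder function $E\ge0$, supported off the diagonal, with $\int E(\xi,\eta)\kappa_f(\xi,\eta)m_f(d\xi)=1$ for all $\eta$. Sum the observables

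$$p_1(\eta)E(\xi,\eta)w_1(r_+)\qquad\text{and}\qquad p_2(\xi)E(\eta,\xi)w_2(r_-)$$

over $\Gamma$, where $p_i,w_i$ are Hölder and the $w_i$ have compact support. By (7), their correlation at time $R$ is

$$\sum_{|\varphi[g]-R|\le C}e^{f[g]}\Big[p_1(g^+)p_2(g^-)\int w_1(r)\,w_2(r+R-\varphi[g])\,dr+O(e^{-\theta R})\Big].$$

Taking $p_i=1$ and $w_i\ge0$ shows that

$$\sum_{|\varphi[g]-R|\le1}e^{f[g]}\le C. \tag{13}$$

Mixing now gives (12) for these product functions. A general $Q$ is approximated by sums of them, using a partition of unity in $g^\pm$ and a mollifier in $r$. The approximation error is controlled by (13). In the Hölder case with $\varphi=1$, approximation at scale $\epsilon$ gives a total error $C\|Q\|(\epsilon^\theta+\epsilon^{-C}e^{-\theta R})$. Optimizing $\epsilon$ completes the proof.

Next consider $m$ cyclically ordered points $x_i$ on $\gamma$, separated by times $l_i$. If $H$ is Hölder and supported in $G\le l_i\le CT$, with $G$ large, then

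$$\sum_\gamma e^{F[\gamma]}\int H(x_1,\dots,x_m;l_1,\dots,l_m)\,d^mt=\int H\,d\mu^{\otimes m}\,d^ml+O(\|H\|T^me^{-\theta G}). \tag{14}$$

Indeed, lift each $x_i$ with weight $\chi(x_i)$, and define $g_i$ by requiring that $x_i$ flows to $g_ix_{i+1}$ in time $l_i$. The left side becomes a sum over $(g_1,\dots,g_m)$, with $x_i$ integrated along the axis of the corresponding cyclic product. This includes repeated orbits, whose weight is exponentially small because $F[\gamma]\le-\theta T_\gamma$. By (8) and (13), we may make the following replacements within the stated error:

- the axis by $(g_{i-1}^-,g_i^+)$;
- the weight by $\prod_ie^{F[g_i]}\kappa(g_{i-1}^-,g_i^+)$;
- the time $l_i$ by $|g_i|-r_+(x_i)+r_-(x_{i+1})$, with $\varphi=1$.

Now sum over each $g_i$ using (12). Every marked point acquires the measure $\chi\,\kappa\,dm\,dm\,dt$, which projects to $\mu$. This proves (14). The case $m=1$ gives the diagonal term quoted above.

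*Counting encounters.* Let $\nu$ be the measure induced by $\mathcal M\otimes\mathcal M$ on encounters with ordered geodesics. We show that for continuous, rapidly decaying $\psi$,

$$\epsilon^{-D}\int\psi(\Delta/\epsilon)\,d\nu\;\longrightarrow\;C_*\int\psi(y)\,|y|^{D-1}dy\qquad(\epsilon\to0). \tag{15}$$

First let $\psi$ be even and compactly supported away from zero. Unfold the integral by inserting $\chi(x_-)\sum_g\chi(g^{-1}x_+)$, where $x_-$ and $x_+$ are the entry and exit of the first stretch. Only large $|g|$ contribute.

Let $q(\xi,\xi';\alpha)$ be the value of $\chi$ at the first entry of the asymptotic pair $(\xi,\alpha),(\xi',\alpha)$. It is continuous and compactly supported on distinct triples. The two factors $\chi$ equal $q(\xi,\xi';g^+)$ and $q(\zeta,\zeta';g^-)$ up to $o(1)$. Put

$$d\pi_\alpha=q(\xi,\xi';\alpha)\,\kappa(\xi,\alpha)\kappa(\xi',\alpha)\,m(d\xi)m(d\xi'),$$

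and let $F_2=2F+D\lambda$ and $R=\ln(1/\epsilon)$. Applying (7) to both geodesics and using (9) turns the left side of (15) into

$$\sum_{|\lambda[g]-R|\le C}e^{F_2[g]}\big[Q(g^+,g^-,\lambda[g]-R)+o(1)\big],$$

$$Q(\alpha,\beta,r)=e^{-Dr}\iint\psi\big(e^{-r}\,b(\cdot\,;\alpha)\,b(\cdot\,;\beta)\big)\,d\pi_\alpha\,d\pi_\beta .$$

The definition of $D$ says that $\Pr(F_2)=0$, so (12) applies with $\varphi=\lambda$. The substitution $y=e^{-r}b(\cdot\,;\alpha)b(\cdot\,;\beta)$ gives (15), with

$$C_*=\frac1{2\mu_{F_2}(\lambda)}\Big(\iint b(\cdot\,;\alpha)^{-D}\,d\pi_\alpha\,m_{F_2}(d\alpha)\Big)^2\in(0,\infty). \tag{16}$$

This step is a renewal argument in the spirit of Lalley [26]. Summing over dyadic intervals gives $\nu\{|\Delta|\le\epsilon\}\le C\epsilon^D$, which removes the support condition. Exchanging $\eta$ and $\eta'$ reverses the sign of $\Delta$ and changes the measure by the factor $e^{\Delta_F}=1+O(|\Delta|^\theta)$. So the odd part of $\psi$ does not contribute, and (15) follows.

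We also need an upper bound that includes short loops. Fix a *pattern*: a grouping of $L$ successive disjoint stretches into encounters of sizes $l_j$, together with their orientations. Suppose that $\lambda$ integrates to at least $\ln(1/\epsilon)-C$ along each stretch. The total weight $\sum e^{F[\gamma]}$ of its realizations with $T_\gamma\le CT$ is at most

$$\frac{(CT)^L}{L!}\prod_j\epsilon^{\,l_jD/2+\theta(l_j-2)}, \tag{17}$$

with $C$ independent of $L$. Different encounters may have different $\epsilon$. For fixed $L$, requiring a loop shorter than $G$ replaces one factor $T$ by $CG$.

To prove this, cut $\gamma$ at the ends of all stretches. Describe each loop by one element of $\Gamma$, and all stretches of an encounter by one common element or its inverse. These elements determine $\gamma$ and the lifts forming its encounters. The value $F[\gamma]$ differs by $O(L)$ from the sum of their integrals.

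By (13), each loop contributes at most $C$ per unit length. Since $L\le CT$, summing over the loop lengths gives $(CT)^L/L!$. An encounter of size $l$ contributes $\sum e^{lF[g]}$ over $\lambda[g]\ge\ln(1/\epsilon)-C$. For $l=2$ this is $O(\epsilon^D)$, by (13) for $F_2$. Moreover $F_2[g]\le C-\theta|g|$, because $F_2$ has pressure zero. Each further factor $e^{F[g]}$ is therefore at most $C\epsilon^{D/2+\theta}$, which proves (17).

*Leading off-diagonal term.* Put $G=\ln^2k$. Let $\omega$ be a smooth step, equal to one below $G$ and to zero above $G+1$, and let $G'=\int_0^\infty\omega$. Let $\Psi$ be $h(k\Delta)e^{\Delta_F/2}$, cut off smoothly near $|\Delta|=\Delta_0$ and below a large power of $1/k$. By (17) and the decay of $h$, these cutoffs are negligible. On the support of $\Psi$ we have $t_1,t_2=O(\ln k)$.

We replace each summand of $\mathcal K^{(2)}$ by $(T_\gamma/T)^2e^{F[\gamma]}W(T_\gamma/T)\Psi$. The errors are estimated with (17):

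- Changing $T_{\gamma'}$ to $T_\gamma$ in the prefactor and the window costs $O(Tk^{-D-1})$.
- If both loops exceed $G$, the error from (10) is smaller than any power of $1/k$.
- If one loop is shorter, (10) and (11) give an error $O(TGk^{-D-\theta})$.

For the two loop lengths $t_R,t_L$, which cannot both be short, write

$$1=\omega(t_R)+\omega(t_L)+(1-\omega(t_R))(1-\omega(t_L)).$$

Order the two stretches, so that each encounter occurs twice, and mark their exits with smooth bumps of unit integral in time.

The first two terms together become $Y[\gamma]$. Here $Y(x)$ is the sum of $\omega(t_R)\Psi$, times the bump, over the antiparallel encounters of the trajectory through $x$ that exit near $x$ and return after a loop of length $t_R$. At most $e^{CG}$ group elements are involved. The condition $t_R>0$ causes no discontinuity, because the stretches cannot meet. Hence $Y$ is Hölder with $\|Y\|\le e^{CG}$. Equation (14) with $m=1$ applies, with error $O(e^{CG-\theta T})$.

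For the third term we use (14) with $m=2$. Its kernel has norm at most $k^C$, so the error is again negligible. Integrating over $t_R$ at fixed period $t$ gives $t-t_1-t_2-2G'$. We divide by two for the ordering and multiply the whole sum by two for time reversal. This proves (3), with

$$c_3=\frac12\int\Psi\,d\nu,\qquad c_2=\mu(Y)-\int(t_1+G')\,\Psi\,d\nu. \tag{18}$$

If $D<1$, then

$$\int h(y)|y|^{D-1}dy=2\Gamma(D)\cos(\pi D/2)\int\rho(z)z^{-D}dz.$$

So (15) gives the asserted value of $c_3$. Equations (14) and (17) give $\mu(|Y|)=O(Gk^{-D})$, and hence the bound on $c_2$. This proves part (ii).

Now let $a$ be constant, so that $F=-\lambda$. View an encounter from its exit, fix $\xi$, and use $s=\pm\sigma([\xi,\xi'])$ as the coordinate of $\xi'$. If $\eta,\eta'$ are fixed or depend Hölder continuously on $s$, the area formula gives $\Delta=b_0s(1+O(|s|^\theta))$, with $|b_0|$ bounded above and below. Since $\int h=0$, every Hölder function $J$ satisfies

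$$\int J(s)\,\Psi\,ds=O(\|J\|k^{-1-\theta}). \tag{19}$$

Integrating over $\xi,\eta,\eta'$ shows that $\int J\Psi\,d\nu=O(k^{-1-\theta})$ whenever $J$ is Hölder as seen from the exit. By symmetry the same holds for the entry. This bounds $c_3$ and the term with $G'$.

The short loops cancel for the same reason. In the notation of (11),

$$\mu(Y)=\sum_{|g|\le G+C}\int\chi(x_+)\,\omega(t_R)\,\Psi\;\mathcal M(d\xi,g\,d\xi').$$

At fixed $g$ and $\xi$, the point $\eta'=g^{-1}\xi$ is fixed. The point $\eta=g\xi'$, the exits and $t_R$ are Hölder in $s$, uniformly in $g$. By (7) and (19), each term is $O(e^{-\lambda[g]}k^{-1-\theta})$. Then (13) gives $\mu(Y)=O(Gk^{-1-\theta})$.

Only the duration $t_1$ remains, as anticipated in [5]. Take the base point at a point $x$ of the first geodesic, and define

$$s=\int_\xi^{\xi'}\kappa_{-\lambda}(\cdot,\eta)\,d\sigma,\qquad u=\int_\eta^{\eta'}\kappa_{-\lambda}(\xi,\cdot)\,d\sigma.$$

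As $x$ moves, $s$ contracts and $u$ expands at the rate $\lambda$. Since $\kappa_{-\lambda}(\xi,\eta)=1$, we have $\mathcal L(d\xi',d\eta')=e^{\Delta_\lambda}ds\,du$. Therefore $|\Delta|=|su|(1+O(|su|^\theta))$.

The time spent in $|s|,|u|\le1$ differs from $t_1$ by a Hölder function seen from the entry plus one seen from the exit. Both are negligible by (19). Integration over this time converts $\mathcal M(d\xi,d\eta)$ into the probability $\mu$, so

$$\int t_1\Psi\,d\nu=\frac1{2\pi|M|}\iint_{|s|,|u|\le1}h(ksu)\,ds\,du+O(k^{-1-\theta}).$$

The double integral equals $\langle4\,\mathrm{Si}(k)/k\rangle=\langle2\pi/k\rangle+O(k^{-2})$. This completes the proof of Theorem 1.

*All orders.* Let $a$ be non-constant, fix $\Lambda$, and put $T=T_*$ and $\epsilon=\Lambda/k$. Then $T\epsilon^{D/2}$ is bounded. By the remark after (10), $T_{\gamma'}=T_\gamma(1+o(1))$, and a summand of (2) with $L$ stretches is at most $C^{L+1}e^{F[\gamma]}$ in modulus.

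An encounter of size $l$ has at most $2^l\,l!$ choices of orientations and reconnection. Summing (17) over all partitions of the stretches bounds the absolute sum by

$$C\exp\sum_{l\ge2}(CT\epsilon^{D/2})^l\,\epsilon^{\theta(l-2)}. \tag{20}$$

The terms with $l\ge3$ in the exponent sum to $O(k^{-\theta})$. Hence all partners involving a higher encounter together contribute $o(1)$. Those with $V$ encounters of two stretches contribute at most $C^{V+1}/V!$, so the limit may be taken term by term.

Fix $V\ge1$. By (17), we may smoothly discard configurations with a loop of length $O(G)$ or with some $|\Delta|<k^{-2}$. For the rest, (10) shows that the phase is $\prod_ee^{ik\Delta_e}+o(1)$ and that $A_{\gamma'}/A_\gamma\to1$.

Let $n_V$ be the number of ways to pair $2V$ labelled points on a circle, and to declare each pair parallel or antiparallel, so that reconnection leaves one curve. Each configuration has $2V$ choices of first stretch. We apply (14) with $m=2V$. The separations at total period $t$ fill a simplex of volume $t^{2V-1}/(2V-1)!$, up to a fraction $o(1)$. The contribution to $\mathcal K$ is therefore

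$$\int2vW(v)\,\frac{n_V}{(2V)!}\Big(v^2T_*^2\int\vartheta(k\Delta/\Lambda)\,e^{ik\Delta}\,d\nu\Big)^Vdv+o(1).$$

By (15), the bracket tends to

$$v^2\,\frac{\int\vartheta(y/\Lambda)\,e^{iy}|y|^{D-1}dy}{2\Gamma(D)\cos(\pi D/2)},$$

which tends to $v^2$ as $\Lambda\to\infty$. Since $n_V\le(2V)!/V!$, the series is entire. We obtain the first formula in (5), with

$$\Phi(x)=\sum_{V\ge0}\frac{n_V\,x^V}{(2V)!}=1+\frac x2+\frac{5x^2}{24}+\frac{41x^3}{720}+\cdots. \tag{21}$$

The numbers $n_V=1,1,5,41,\dots$ count the structures of [8] that contain only two-encounters.

*Random matrices.* It remains to identify (21). A Wick contraction in $\mathbb E|\mathrm{Tr}Z^n|^2$ rearranges the $n$ factors into a closed chain, with each factor in either direction. The $2n$ choices of starting factor and direction give the same matching of the ends of the factors.

Superposing this matching on the original one divides the $n$ original junctions into cycles, each carrying one free index. A cycle through $l$ junctions thus costs $\mathcal N^{1-l}$, and it can be chosen in at most $2^l\,l!$ ways. Matchings whose nontrivial cycles are $V$ cycles with $l=2$ contribute

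$$n_V\binom n{2V}\mathcal N^{-V}\;\longrightarrow\;\frac{n_V\,x^V}{(2V)!}$$

to $\mathbb E|\mathrm{Tr}Z^n|^2/2n$. The full sum is bounded term by term by the expansion of $\exp\sum_{l\ge2}\mathcal N(2n/\mathcal N)^l$. The terms with $l\ge3$ in this exponent vanish when $n^2/\mathcal N\to x$. Dominated convergence completes the proof of Theorem 2.

The matrices $Z$ form the non-Hermitian class AI$^\dagger$ [27], the class appropriate to reciprocal media. The same proof evaluates the sum over parallel encounters alone, whose action differences are unaffected by an Aharonov–Bohm flux. The Harer–Zagier formula [28] then replaces $n_V$ by $(2V-1)!!/(V+1)$ for even $V$, and by zero for odd $V$. The function $\Phi$ becomes $\sinh(x/2)/(x/2)$, the scaling function found for the complex Ginibre ensemble in [14].

In summary, the action differences of partner orbits have density $C_*|\Delta|^{D-1}$ near zero. For uniform damping this density is flat, its contribution cancels at leading order, and the duration of the encounters leaves $-2\tau^2$. Every non-uniform damping destroys the cancellation. The partner sum is then again universal, but it is that of a complex symmetric random matrix of size $T_*^2\propto\hbar^{-D}$. This suggests that the decay rates of the true eigenmodes have an edge at $-P/2$ of width $\hbar^{D/2}$. That statement about the spectrum remains a conjecture.
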